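\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\kk}{\Bbbk}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[The realization of skeins by knots]
{The realization of elements of a Kauffman bracket skein module by knots and homology cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a tangle that adds knots in the Kauffman bracket skein module of any $3$-manifold, when $A^4$ is a root of unity of odd order at least $5$. Using it, we determine the roots of unity at which every homogeneous element of every skein module is the class of a single knot. As an application, every operator on the $SO(3)$ TQFT of a closed surface which is congruent to the identity modulo a fixed power of the level is induced by a homology cylinder. Homology cylinders therefore realize a subgroup of finite index in the general linear group over the cyclotomic integers.
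\end{abstract}

\maketitle

\section{Introduction}

The Alexander polynomials of knots are characterized by two simple conditions. No such description is known for the Jones polynomial; see \cite{Oh}, \S1.1.2. The same problem arises in any oriented $3$-manifold $M$. The Kauffman bracket skein module $\Sk(M)$ consists of formal linear combinations of links, and one asks which of its elements come from a single knot. In a TQFT, one likewise asks which linear maps come from a single cobordism.

Near $A=-1$, Tsuji \cite{Ts} filtered the skein algebra of a surface by its augmentation ideal. He gave a basis of the quotient by the square of this ideal, obtained finite type invariants of links from it, and embedded the mapping class groups of genus $0$ in the completion. The Torelli group is treated in \cite{Ts2}. These results place links and mapping classes inside an algebraic object, and leave open how much of it they fill.

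At roots of unity there are approximation theorems. The $SO(3)$ quantum representations of prime level have dense image (Larsen--Wang \cite{LW}), and the invariants of closed $3$-manifolds are dense in $\mathbb{C}$ (Wong \cite{Wo}). Detcherry, Godfard and Santharoubane \cite{DGS} showed that the colored invariants of a link can be prescribed modulo any unramified maximal ideal. In this paper we prove exact realization theorems, for all $3$-manifolds and all surfaces.

Let $A$ be a root of unity and $t=A^4$. We take $\Sk(M)$ over $\Z[A]$. It is graded by $H_1(M;\Z/2)$, and the class of a knot is homogeneous. Theorem \ref{thm_main} states that
\begin{quote}
\emph{every homogeneous element of $\Sk(M)$ is the class of a framed knot, for every connected $M$, if and only if $A$ has order $r$ or $2r$, where $r$ is odd and is not of the form $p^k$ or $3p^k$ with $p$ prime.}
\end{quote}
The smallest such $r$ is $35$. For the other odd $r\geq5$ there are congruence obstructions. However, for each knot $K$ and each finitely generated submodule $\Lambda$ in the degree of $K$, every element of
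\[
[K]+(t^3-1)^m\Lambda
\]
is the class of a knot when $m$ is large (Theorem \ref{thm_open}). If $A$ has order $2p^k$, this says that the knots in $\Lambda$ form an open set for the $(A+1)$-adic topology. Thus all restrictions are concentrated at the point $A=-1$ studied in \cite{Ts}.

Let $\Sigma$ be a closed connected oriented surface, and $\LL$ a lattice in its $SO(3)$ TQFT module of odd level $r\geq 5$. Theorem \ref{thm_cylinder} gives an integer $m$ such that every element of
\[
\mathrm{id}+r^m\End(\LL)
\]
is the operator of a homology cylinder. An operator which is invertible modulo $r$ comes from a homology cylinder as soon as it does so modulo $r^m$. Hence homology cylinders realize a subgroup of finite index in $\GL(\LL)$. Whether the image of the mapping class group itself is arithmetic (see \cite{FP}) is a different question, which we do not decide.

The usual ways of combining two modifications of a knot are multiplicative, so they produce a cross term. In section \ref{sec_tangle} we construct a tangle whose bracket is exactly $I+cN$, where $I$ is trivial and $N$ has square zero. Copies of it placed in series have no cross terms. The construction needs one knot with a prescribed colored Jones value, which we find among iterated torus knots in section \ref{sec_cables}. Tangles with prescribed brackets were used in \cite{EKT} and \cite{EF} to construct links whose Jones polynomial is trivial, or trivial modulo an integer. Bands which end in circles around other bands appear in Ng's ribbon knots \cite{Ng}.

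\tableofcontents

\section{Definitions and review}

\subsection{Skein modules}

Let $A\in\mathbb{C}$ be a root of unity. We put
\[
\OO=\Z[A],\qquad t=A^4,\qquad \delta=-A^2-A^{-2},\qquad x=t+t^{-1}=\delta^2-2,\qquad \tau=x-1 .
\]
For an oriented $3$-manifold $M$, let $\Sk(M)$ be the $\OO$-module spanned by the framed unoriented links in $M$, modulo the Kauffman bracket relations. A trivial circle is the scalar $\delta$, and a change of framing multiplies a class by a power of $-A^3$. The relations preserve homology classes modulo $2$, so
\[
\Sk(M)=\bigoplus_{a\in H_1(M;\Z/2)}\Sk_a(M).
\]
The elements of the summands are called \emph{homogeneous}.

A knot $K\subset S^3$ with framing $w$ has class $(-A^3)^w\delta\,V_K(t^{-1})\in\Sk(S^3)=\OO$, where $V_K$ is its Jones polynomial. By \cite{Jo}, \S12,
\begin{equation}\label{eq_jones}
V_K(q)\equiv1 \mod (q-1)(q^3-1).
\end{equation}

Except in Theorem \ref{thm_main}, we assume that
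\begin{center}
\emph{$A$ has order $r$ or $2r$, where $r\geq5$ is odd.}
\end{center}
Then $t$ has order $r$ and $\OO=\Z[t]$. If $t^k\neq1$, then $1+t^k=(1-t^{2k})/(1-t^k)$ is a unit. Hence
\[
\delta=-A^{-2}(1+t),\qquad x=t^{-1}(1+t^2),\qquad \tau=\frac{1+t^3}{t(1+t)}
\]
are units of $\OO$.

\subsection{Bands}

A \emph{band} is a pair of parallel strands which bound a ribbon and are framed by it. Let $e$ be the tangle obtained by cutting a band and closing both sides with caps. Let $\pi=1-\delta^{-1}e$ be the second Jones--Wenzl idempotent. It kills a cap and slides along the band. We call a band \emph{marked} if it carries $\pi$, and \emph{cut} if it carries $e$. Every band satisfies
\begin{equation}\label{eq_expand}
(\text{band})=(\text{marked band})+\delta^{-1}(\text{cut band}).
\end{equation}
A band which ends in a free cap can be retracted by a framed isotopy. The \emph{vertex} $Y$ is the boundary of a disk with three marked bands attached to it.

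The following formulas are standard; see \cite{KL}.

\begin{lemm}\label{lemm_bands}
\begin{enumerate}
\item A tangle in a ball whose only ends are those of one marked band is zero.
\item A curl in a marked band multiplies it by $t^{\pm2}$. A circle around a marked band multiplies it by $-A^6-A^{-6}=\delta\tau$.
\item A planar digon formed by two vertices is $\delta^{-1}x$ times a marked band. A planar triangle formed by three vertices is $\delta^{-1}\tau\,Y$.
\item Let a vertical strand cross a horizontal band which is marked on both sides. Let $H$ be the diagram without crossings in which both halves of the band are attached to the strand, the left half below the right half. Let $H'$ be the diagram with the opposite order. Then the two possible crossings are
\[
X_+=A^2H+A^{-2}H',\qquad X_-=A^{-2}H+A^2H'.
\]
\end{enumerate}
\end{lemm}

Indeed, expanding the inner idempotents in (3) gives $\delta-2\delta^{-1}$ and $\delta-3\delta^{-1}$. In (4), the two mixed smoothings put a cap on $\pi$.

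\subsection{Colored Jones polynomials}

Let $J_C(n)\in\Z[q^{\pm1}]$ be the $n$-dimensional colored Jones polynomial of a knot $C\subset S^3$, normalized to be $1$ on the unknot. We put
\[
[n]=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}},\qquad F_C(n)=[n]J_C(n),
\]
and extend $F_C$ to an odd function on $\Z$. Thus $F_C(0)=0$ and $F_C(1)=1$.

\begin{prop}[\cite{Mo}, \cite{Ve}]\label{prop_cable}
Let $a\geq1$ and $b$ be coprime, and let $C_{a,b}$ be the $(a,b)$-cable of $C$, with winding number $a$. Then
\[
F_{C_{a,b}}(n)=q^{ab(n^2-1)/4}\sum_{w}q^{-b(aw^2+2w)/4}F_C(aw+1),
\]
where $w$ runs over $1-n,\,3-n,\dots,n-1$.
\end{prop}

\begin{prop}[\cite{Ha}]\label{prop_habiro}
There are $a_k(C)\in\Z[q^{\pm1}]$, independent of $n$, such that
\[
J_C(n)=\sum_{k\geq0}a_k(C)\prod_{i=1}^k(q^n+q^{-n}-q^i-q^{-i}).
\]
\end{prop}

From now on we set $q=t$, and take $t^{1/2}$ and $t^{1/4}$ among the $r$-th roots of unity. The terms with $k\geq r$ in Proposition \ref{prop_habiro} then vanish. Consequently $F_C(n)$ depends only on $n$ modulo $r$.

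\section{The calculation of cables}\label{sec_cables}

Tie a band into a knot $C$ with framing zero, and add $n$ curls. The cut band retracts, and the marked band is multiplied by a colored Jones value. After replacing $C$ by its mirror image if the conventions require it, the bracket is
\[
\delta^{-1}e+s\pi,\qquad s=t^{2n}J_C(3).
\]
We call $s$ the \emph{weight} of the knotted band.

\begin{prop}\label{prop_weight}
There is a knotted band of weight $t/\tau$.
\end{prop}

We deduce this from the next lemma.

\begin{lemm}\label{lemm_J3}
Every element of $1+(1-t)^2\OO$ equals $J_C(3)$ for some iterated torus knot $C$.
\end{lemm}

\begin{proof}
Put $l=(r+1)/2$. Then $t^l=t^{1/2}$, and $2l+1\equiv2$, $1-2l\equiv0$ modulo $r$. Proposition \ref{prop_cable} gives
\[
F_{C_{2,b}}(2)=t^{b/2}F_C(3)-t^{3b/2},\qquad
F_{C_{l,c}}(3)=t^{-c/2}F_C(2)+t^c .
\]
Both $2$ and $l$ are prime to $r$, so $b$ and $c$ can be chosen in any residue classes modulo $r$. If $b\equiv c+2d$, then passing from $C$ to $(C_{2,b})_{l,c}$ changes $y=F_C(3)$ by
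\[
y\longmapsto t^dy+t^c(1-t^{3d}).
\]
Apply this with $(d,c)=(1,i)$, and then with $(d,c)=(-1,j+2)$. The composite is
\[
y\longmapsto y+t^{-1}(1-t^3)(t^i-t^j).
\]
We divide by $[3]=t^{-1}(1-t^3)/(1-t)\neq0$. Thus four cablings add $(1-t)(t^i-t^j)$ to $J_C(3)$, for any $i$ and $j$. Every element of $(1-t)^2\OO$ is a sum of such terms, and we may start from the unknot.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_weight}]
The unit $\tau=1+t^{-1}(1-t)^2$ lies in $1+(1-t)^2\OO$, and so does its inverse. Choose $C$ with $J_C(3)=\tau^{-1}$, and add $(r+1)/2$ curls.
\end{proof}

One more cable will be needed in section \ref{sec_cylinders}.

\begin{lemm}\label{lemm_torus}
The $(2,r)$ torus knot $T$ satisfies $F_T(n)=[2n]/[2]$.
\end{lemm}

\begin{proof}
For $(a,b)=(2,r)$, the powers of $t$ displayed in Proposition \ref{prop_cable} are all $1$. Pairing $w$ with $-w$, we get $F_T(n)=\sum_w[2w+1]=\sum_wt^w=[2n]/[2]$.
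\end{proof}

\section{A unipotent tangle}\label{sec_tangle}

We consider tangles in a ball whose six ends are those of three bands, called west, east and south. Besides the vertex $Y$, we use three planar diagrams.
\begin{itemize}
\item $Q$: all three bands are capped.
\item $P$: west and east are joined by a marked band, and south is capped.
\item $N$: south and east are joined by a marked band, and west is capped.
\end{itemize}
Let $I=\delta^{-1}Q+P$. It is a plain band from west to east together with a cap at the south. The goal of this section is the following.

\begin{thm}\label{thm_tangle}
There is a framed tangle $U$, obtained from $I$ by band sums with three circles around the horizontal band, and by adding a curl to that band, such that
\[
[U]=I+cN,\qquad c=-(t-1)^2x/\tau .
\]
\end{thm}

Since a band sum with a separate circle does not change the way the ends are joined, $U$ has no closed components and joins its ends as $I$ does.

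\subsection{Rings}

A \emph{ring} is a small circle around a band, drawn so that it passes once over and once under the band, together with a second band attached to the circle. The second band is called the \emph{stem}. It lies in the plane and leaves at a right angle to the first band. There are two kinds of rings, which differ by changing all crossings.

If the encircled band is cut, it can be pulled out of the circle, and then the stem retracts. The next lemma treats the other case.

\begin{lemm}\label{lemm_ring}
Let the encircled band be marked, and expand the stem by \eqref{eq_expand}.
\begin{enumerate}
\item In the term with the stem cut, the circle can be erased. Including the factor $\delta^{-1}$, this term has coefficient $\tau$.
\item The term with the stem marked is $\delta\varphi\,Y$. Here $\varphi=t-1$ for one kind of ring and $\varphi=t^{-1}-1$ for the other.
\end{enumerate}
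\end{lemm}

\begin{proof}
Part (1) is Lemma \ref{lemm_bands} (2).

In (2), the two strands of the stem cross the band, one over and one under, and are joined by an arc on the far side. Insert $\pi$ in the band between the two crossings, and expand both crossings by Lemma \ref{lemm_bands} (4). We obtain four diagrams.

In one of them, the arc closes one strand of the middle $\pi$ into a loop. This diagram equals $(\delta-\delta^{-1})Y$, and its coefficient is $t^{\pm1}$. The other three have coefficients $1$, $1$ and $t^{\mp1}$. In each of these three, the term $1$ of the middle $\pi=1-\delta^{-1}e$ puts a cap on an outer idempotent, and the term $e$ gives $Y$. So each equals $-\delta^{-1}Y$. For the upper signs, the total coefficient of $Y$ is
\[
\delta^{-1}\bigl(t(\delta^2-1)-2-t^{-1}\bigr)=\delta^{-1}(t-1)(t+2+t^{-1})=\delta(t-1).
\]
Changing all crossings replaces $t$ by $t^{-1}$.
\end{proof}

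\subsection{The construction}

The tangle $U_0$ is shown in Figure \ref{fig_U}. A band runs from west to east. Along it we meet, in this order, a ring $R_1$, a junction $D$, and rings $R_2$ and $R_3$. The stems $a_1$ and $a_2$ of $R_1$ and $R_2$ run below the band to a junction $D'$, from which a band $f$ goes to the south end. The stem $a_3$ of $R_3$ runs above the band to $D$. A junction is a flat disk with three bands attached. Let $b$ and $b'$ be the parts of the horizontal band to the west and to the east of $D$.

\begin{figure}[htbp]
\begin{picture}(260,110)(-10,-8)
\thicklines
\put(0,55){\line(1,0){240}}
\put(90,55){\line(0,1){35}}\put(90,90){\line(1,0){90}}\put(180,90){\line(0,-1){23}}
\put(50,43){\line(0,-1){23}}\put(50,20){\line(1,0){80}}\put(130,20){\line(0,1){23}}
\put(90,20){\line(0,-1){25}}
\put(90,55){\circle*{6}}\put(90,20){\circle*{6}}
\thinlines
\put(50,55){\oval(10,24)}\put(130,55){\oval(10,24)}\put(180,55){\oval(10,24)}
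\put(44,71){$R_1$}\put(124,71){$R_2$}\put(175,32){$R_3$}
\put(86,42){$D$}\put(85,26){$D'$}
\put(37,27){$a_1$}\put(134,27){$a_2$}\put(130,94){$a_3$}
\put(15,59){$b$}\put(215,59){$b'$}\put(94,0){$f$}
\end{picture}
\caption{The tangle $U_0$. Thick lines are bands, and ovals are single strands.}
\label{fig_U}
\end{figure}

We choose the kinds of the three rings so that
\[
\varphi_1=t-1,\qquad\varphi_2=t^{-1}-1,\qquad\varphi_3=t-1 .
\]
Finally, inside a small ball we tie $a_2$ into a knotted band of weight $s=t/\tau$. This is possible by Proposition \ref{prop_weight}.

\begin{lemm}\label{lemm_U0}
We have $[U_0]=\delta^{-1}Q+t^2P+cN$.
\end{lemm}

\begin{proof}
We expand the bands by \eqref{eq_expand}. All coefficients below include the factors $\delta^{-1}$ of the cut bands.

\emph{Case 1: $b'$ is cut.} The cap retracts through $R_3$ and $R_2$, so $a_3$ and $a_2$ retract. The cap then passes through $R_1$, so $a_1$ retracts. The contribution is $\delta^{-1}Q$.

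\emph{Case 2: $b'$ is marked and $b$ is cut.} The stem $a_1$ retracts. If $a_2$ or $a_3$ is cut, the term vanishes by Lemma \ref{lemm_bands} (1). If both are marked, the vertices given by $R_2$ and $R_3$ form a digon, whose outer bands go south and east. The contribution is
\[
\delta^{-1}\cdot s\delta\varphi_2\cdot\delta\varphi_3\cdot\delta^{-1}x\;N=s\varphi_2\varphi_3x\,N=cN .
\]

\emph{Case 3: $b$ and $b'$ are marked.} We first evaluate the part consisting of $D$, $R_2$, $R_3$, $a_2$ and $a_3$, summing over the two states of $a_3$. If $a_2$ is cut, a marked $a_3$ creates a digon. The part is then a marked band with coefficient
\[
\tau(\tau+x\varphi_3)=\tau t^2 .
\]
If $a_2$ is marked, a marked $a_3$ creates a triangle. The part is then a vertex with coefficient
\[
s\delta\varphi_2(\tau+\tau\varphi_3)=\delta\varphi_2t^2 .
\]
We now include $R_1$ and $D'$. There are four terms.
\[
\begin{array}{c|cc}
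 & a_2\text{ cut} & a_2\text{ marked}\\ \hline
a_1\text{ cut} & \tau^2t^2P & \delta\tau\varphi_2t^2\,Y\\
a_1\text{ marked} & \delta\tau\varphi_1t^2\,Y & \delta^2\varphi_1\varphi_2t^2\,(\delta^{-1}\tau Y+\delta^{-2}xP)
\end{array}
\]
In the last entry we have also expanded $f$. A marked $f$ gives a triangle, and a cut $f$ gives a digon. The sum of the four terms is
\[
\delta\tau t^2(\varphi_1+\varphi_2+\varphi_1\varphi_2)\,Y+t^2(\tau^2+x\varphi_1\varphi_2)\,P .
\]
Since $(1+\varphi_1)(1+\varphi_2)=1$, the coefficient of $Y$ vanishes. Since $\varphi_1\varphi_2=2-x$ and $\tau=x-1$, the coefficient of $P$ is $t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tangle}]
Add a curl at the west end of $U_0$, with the sign that multiplies $P$ by $t^{-2}$. It does not change $Q$ or $N$, because their west ends are capped.
\end{proof}

\begin{rem}
Apart from requiring $\delta$ to be invertible, the calculation uses the root of unity only through Proposition \ref{prop_weight}. For generic $A$, the element $t/\tau$ is not a Laurent polynomial, so it is not a weight.
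\end{rem}

\section{Sums of knots}

Let $M$ be a connected oriented $3$-manifold and $K$ a framed knot in $M$. Let $a\in H_1(M;\Z/2)$ be its class. A \emph{fusion} of $K$ is a framed knot obtained from the split union of $K$ and a trivial link of $n$ components by $n$ band sums. It is concordant to $K$. This section proves two theorems.

\begin{thm}\label{thm_open}
For each finitely generated submodule $\Lambda\subset\Sk_a(M)$ there is $m\geq 0$ such that every element of $[K]+(t^3-1)^m\Lambda$ is the class of a fusion of $K$.
\end{thm}

\begin{thm}\label{thm_main}
For an arbitrary root of unity $A$, the following are equivalent.
\begin{enumerate}
\item For every connected oriented $3$-manifold $M$, every homogeneous element of $\Sk(M)$ is the class of a framed knot.
\item The order of $A$ is $r$ or $2r$, where $r$ is odd and is not of the form $p^k$ or $3p^k$ with $p$ prime and $k\geq0$.
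\end{enumerate}
\end{thm}

\subsection{The addition of chords}

A \emph{chord} is an embedded arc which meets $K$ exactly in its two endpoints. Given disjoint chords $\gamma_1,\dots,\gamma_k$, we thicken them to bands, attach the bands to $K$, and mark them. This gives an element
\[
K[\gamma_1,\dots,\gamma_k]\in\Sk_a(M).
\]
Two thickenings differ by changes of framing and by half twists of the bands. A half twist next to $\pi$ is a unit, because $\pi e=0$. So, up to a unit, this element depends only on the isotopy class of the graph $K\cup\gamma_1\cup\dots\cup\gamma_k$.

\begin{df}
We write $\CC(K)$ for the $\OO$-submodule of $\Sk_a(M)$ spanned by the elements $K[\gamma]$ with one chord.
\end{df}

\begin{prop}\label{prop_add}
Every element of $[K]+(t-1)^2\CC(K)$ is the class of a fusion of $K$.
\end{prop}

\begin{proof}
Attach to $K$ a short band $B$ whose free end is capped. We regard its root as its east end. Let $\gamma_1,\dots,\gamma_n$ be chords, with repetitions allowed. By sliding its endpoints along $K$, we isotope each $\gamma_j$ so that it starts at the root of $B$, follows $B$ to a point $z_j$, and leaves $B$ there towards the south. We take the $z_j$ distinct. By general position, the remaining arcs $\gamma_j'$, from $z_j$ to $K$, are disjoint from each other and meet $B$ only at the $z_j$. We use $B$ to thicken the first part of each chord.

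At each $z_j$ we replace a piece of $B$ by a copy of the tangle $U$ of Theorem \ref{thm_tangle}. We extend its south band along $\gamma'_j$ and attach it to $K$. Call the result $K'$. If all stems are cut, the remaining bands retract, and we are left with the split union of $K$ and a trivial link of $3n$ components. So $K'$ is a fusion of $K$.

Substitute $I+cN$ for each copy of $U$. Wherever we choose $I$, the band along $\gamma_j'$ is capped and retracts. Choosing $I$ everywhere therefore gives $[K]$.

Suppose that we choose $N$ only at $z_j$. The part of $B$ to the west of $z_j$ becomes a trivial circle, and the rest is $K[\gamma_j]$.

Suppose that we choose $N$ at least twice, and look at two consecutive such places on $B$. The eastern one has a cap at its west end. The western one has $\pi$ at its east end. These ends are joined by a plain band, so the term vanishes. Hence
\begin{equation}\label{eq_sum}
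[K']=[K]+\delta c\sum_{j=1}^nK[\gamma_j].
\end{equation}

Curls in the band along $\gamma_j'$ multiply the $j$-th term by any power of $t^2$, and so by any power of $t$. Since $-1=t+\dots+t^{r-1}$, every element of $\OO$ is a sum of powers of $t$. Thus the sum in \eqref{eq_sum} can be any element of $\CC(K)$. Finally, $\delta c$ is $(t-1)^2$ times a unit.
\end{proof}

\subsection{The module spanned by the chords}

\begin{lemm}\label{lemm_span}
For each $y\in\Sk_a(M)$ there is $m\geq0$ with $(t^3-1)^my\in\CC(K)$.
\end{lemm}

\begin{proof}
For a short trivial chord $\gamma$, the element $K[\gamma]$ is a unit times $(\delta-\delta^{-1})[K]$. Since $\delta^2-1=t^{-1}(1+t+t^2)$, we have $(t^3-1)[K]\in\CC(K)$.

Next we show that
\begin{equation}\label{eq_chords}
(t-1)^{k-1}K[\gamma_1,\dots,\gamma_k]\in\CC(K)\qquad(k\geq1).
\end{equation}
If $k\geq2$, there are two consecutive endpoints on $K$ which belong to different chords. Up to a unit, a neighborhood of the arc between them is the diagram $H$ of Lemma \ref{lemm_bands} (4). We have
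\[
(t-t^{-1})H=A^2X_+-A^{-2}X_- .
\]
In $X_\pm$ the two chords are joined into one, which passes over or under $K$. Since $t-t^{-1}$ is $t-1$ times a unit, \eqref{eq_chords} follows by induction on $k$.

It remains to treat $y=[L]$, where $L$ is a link of class $a$. We may assume that $L$ is disjoint from $K$. We may also assume that it is nonempty, because $\delta$ is a unit. The link $K\cup L$ is null-homologous modulo $2$, so it bounds a compact embedded surface, possibly non-orientable. As $M$ is connected, we can make this surface connected by adding tubes. It is then obtained from a collar of $K$ by attaching $1$-handles only.

Up to framing, $L$ is therefore the result of attaching disjoint bands to $K$. Expanding them by \eqref{eq_expand}, we write $[L]$ as an $\OO$-linear combination of $[K]$ and of elements $K[\gamma_1,\dots,\gamma_k]$. Both kinds of elements were treated above.
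\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm_open}]
Apply Lemma \ref{lemm_span} to generators of $\Lambda$. For large $m$ we get $(t^3-1)^m\Lambda\subset(t-1)^2\CC(K)$. Now use Proposition \ref{prop_add}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For a root of unity $\xi$, the element $1-\xi$ is a unit exactly when the order of $\xi$ has at least two prime factors. So, if $t$ has odd order $r$, then $t^3-1$ is a unit exactly when $r$ is not of the form $p^k$ or $3p^k$.

Assume (2), and let $y\in\Sk_a(M)$. Choose a framed knot $K$ of class $a$. Theorem \ref{thm_open}, applied to the module generated by $y-[K]$, shows that $y$ is the class of a knot.

Assume (1), and take $M=S^3$. The classes of framed knots lie in $\bigcup_{j=0}^3A^j\Z[t]$. If $4$ divides the order of $A$, then $\Z[t]$ has smaller rank than $\Z[A]$, and this union is not all of $\Z[A]$. So $A$ has order $r$ or $2r$ with $r$ odd, and $\delta\neq0$. Some knot $K$ has class $0$, which means that $V_K(t^{-1})=0$. By \eqref{eq_jones}, $t^3-1$ is a unit.
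\end{proof}

In $S^3$, Proposition \ref{prop_add} is sharp.

\begin{cor}\label{cor_jones}
Let $\zeta$ be a root of unity of odd order $r\geq5$. The values at $\zeta$ of the Jones polynomials of knots are exactly the elements of $1+(\zeta-1)(\zeta^3-1)\Z[\zeta]$. Each of them is attained by a ribbon knot.
\end{cor}

\begin{proof}
One inclusion is \eqref{eq_jones}. For the other, take $t=\zeta^{-1}$ and let $K$ be a round circle. A trivial chord shows that $\CC(K)\supset(1+t+t^2)\OO$. The knot $K'$ of Proposition \ref{prop_add} is ribbon. Every crossing in its diagram involves a band, and the two strands of a band are oppositely oriented. So the writhe is zero, and $[K']=\delta V_{K'}(\zeta)$.
\end{proof}

In particular, $\zeta$ is a zero of the Jones polynomial of a knot if and only if $r$ is not of the form $p^k$ or $3p^k$. The necessity is due to Mroczkowski, who asked whether a zero of odd order exists (\cite{Mr}, Question 1).

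\section{Homology cylinders}\label{sec_cylinders}

Here $A$ has order $2r$, with $r\geq5$ odd. All surfaces are closed and oriented, and all $3$-manifolds are compact and oriented.

\subsection{The $SO(3)$ TQFT}

We use the TQFT $(V,Z)$ of \cite{BHMV}, sections 1 and 4. We take its coefficients in $\kk=\OO[1/r,\kappa]\subset\mathbb{C}$, where $\kappa$ is a certain root of unity. This ring is free over $\OO[1/r]$. Manifolds carry $p_1$-structures, and a change of structure multiplies $Z$ by a power of $\kappa$. When we say that a vector is the invariant of a manifold, we mean that it is so for some $p_1$-structure. We need the following properties, in addition to the gluing axioms.
\begin{itemize}
\item[(T1)] $V(\Sigma)$ is a free $\kk$-module of finite rank, $V(-\Sigma)$ is its dual, and $V$ takes disjoint unions to tensor products.
\item[(T2)] If $M$ is connected, then $L\mapsto Z(M,L)$ defines a surjection $\Sk(M)\otimes\kk\to V(\partial M)$.
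\item[(T3)] The module of the torus has a basis $e_0,e_2,\dots,e_{r-3}$. Here $e_i$ is the core of a solid torus, cabled by the $i$-th Jones--Wenzl idempotent.
\item[(T4)] Up to a unit of $\kk$, surgery on a framed link has the same effect as cabling each component by a fixed $\OO$-linear combination of the $e_i$.
\end{itemize}
By (T3), each component of a link can be replaced by a combination of cables with an even number of strands. Hence $\Sk_0(M)\otimes\kk\to V(\partial M)$ is already onto in (T2).

Let $\Sigma$ be connected, and write $S^3=G\cup_\Sigma G'$ with handlebodies $G$ and $G'$. Let $\LL_0$ be the image of $\Sk(G)$ in $V(\Sigma)$. Pair it, by the Kauffman bracket, with finitely many links in $G'$ which span $V(-\Sigma)$. This embeds $\LL_0$ in some $\OO^n$ and $V(\Sigma)$ in $\kk^n$. Thus $\LL_0$ is finitely generated and $\LL_0\otimes\kk=V(\Sigma)$.

A \emph{lattice} is a finitely generated $\OO$-submodule $\LL\subset V(\Sigma)$ with $\LL[1/r]=\LL_0[1/r]$. For prime $r$, the integral TQFT of \cite{GM} provides one. A \emph{homology cylinder} is a cobordism $C$ from $\Sigma$ to itself whose two boundary inclusions induce the same isomorphism on integral homology.

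\subsection{Replacing a knot by a manifold}

Let $X$ be the exterior of the $(2,r)$ torus knot $T$. For a framed knot $K\subset M$, let $M_K$ be obtained by replacing a tubular neighborhood of $K$ by $X$. We glue the longitude of $T$ to the meridian of $K$, and the meridian of $T$ to the framing curve of $K$.

There is a homology equivalence from $X$ to the solid torus which is the identity on the boundary. It extends to a homology equivalence $M_K\to M$ which is the identity on $\partial M$. In particular, $M_K$ is a homology cylinder whenever $M$ is one.

The next lemma is a variant, preserving homology, of the fact that certain Dehn fillings act as colored knots \cite{Gi}.

\begin{lemm}\label{lemm_splice}
We have $Z(M_K)=\delta^{-1}Z(M,K)$.
\end{lemm}

\begin{proof}
By gluing, it suffices to show that $Z(X)=\delta^{-1}e_1$. We pair both vectors with $e_{n-1}$, for $n$ odd, placed in the solid torus $S^3\setminus\mathrm{int}\,X$. We divide the results by $Z(S^3)$. For a suitable $p_1$-structure, the first vector gives $F_T(n)$. The second gives a colored Hopf link, with value
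\[
\delta^{-1}(-A^{2n}-A^{-2n})[n]=[2n]/[2].
\]
These agree by Lemma \ref{lemm_torus}. By (T1) and (T3), the two vectors are equal.
\end{proof}

For connected $M$, let $O\subset M$ be the trivial knot. Let $D(M)\subset V(\partial M)$ be the image of $(t-1)^2\CC(O)$.

\begin{prop}\label{prop_vectors}
\begin{enumerate}
\item Every element of $Z(M)+D(M)$ equals $Z(M_K)$ for some framed knot $K\subset M$.
\item $D(M)[1/r]$ is the image of $\Sk_0(M)[1/r]$. In particular, $D(M)$ spans $V(\partial M)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $[O]=\delta[\emptyset]$ and $\delta$ is a unit, (1) follows from Proposition \ref{prop_add} and Lemma \ref{lemm_splice}. Since $t^3-1$ divides $r$ in $\OO$, (2) follows from Lemma \ref{lemm_span}.
\end{proof}

\begin{cor}
For every surface $\Sigma$, connected or not, there is an $\OO$-submodule spanning $V(\Sigma)$ all of whose elements are invariants of connected $3$-manifolds.
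\end{cor}

\begin{proof}
By Proposition \ref{prop_vectors}, it suffices to find a connected $M$ with $\partial M=\Sigma$ and $Z(M)=0$. Take a connected $M'$ with boundary $\Sigma$ which has a summand $S^1\times S^2$, and let $K=S^1\times\{\mathrm{pt}\}$. Sliding $K$ across the sphere changes its framing by two, so $(A^6-1)Z(M',K)=0$. Since $A^6\neq1$, we can take $M=M'_K$.
\end{proof}

\subsection{The operators of homology cylinders}

\begin{thm}\label{thm_cylinder}
Let $\Sigma$ be connected and let $\LL\subset V(\Sigma)$ be a lattice. There is $m\geq1$ with the following properties.
\begin{enumerate}
\item Every element of $\mathrm{id}+r^m\End(\LL)$ is the operator of a homology cylinder.
\item Let $u\in\End(\LL)$ be invertible modulo $r$. If $u+r^m\End(\LL)$ contains the operator of a homology cylinder, then $u$ is the operator of a homology cylinder.
\end{enumerate}
\end{thm}

\begin{proof}
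Put $E=\End(\LL)$. Links in $\Sigma\times[0,1]$ preserve $\LL_0$, so they define a map
\[
\Sk_0(\Sigma\times[0,1])[1/r]\longrightarrow E[1/r].
\]
It becomes onto after tensoring with $\kk$. Since $\kk$ is free over $\OO[1/r]$, it is onto. The module $E$ is finitely generated, so Proposition \ref{prop_vectors} (2) gives $m\geq1$ with
\begin{equation}\label{eq_m}
r^mE\subset D(\Sigma\times[0,1]).
\end{equation}
Now (1) follows from Proposition \ref{prop_vectors} (1).

For (2), let $C$ be a homology cylinder with $Z(C)\in u+r^mE$. It is enough to prove that $r^mE\subset D(C)$. Using chords in a collar of one end of $C$, we get from \eqref{eq_m} that
\[
r^mZ(C)E\subset D(C).
\]
The manifold $C$ is obtained from $\Sigma\times[0,1]$ by surgery on a link. By (T4), the image of $\Sk_0(C)$ therefore lies in $\xi E[1/r]$ for some unit $\xi$ of $\kk$. This image contains the nonzero element $Z(C)$ of $E$. So $\xi\in\Q(A)$, and $\xi$ is a unit of $\OO[1/r]$. The argument of the first paragraph now applies to $C$. It gives $n\geq m$ with
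\[
r^nE\subset D(C).
\]
Since $Z(C)$ is invertible modulo $r$, we have $Z(C)E+r^{n-m}E=E$. Multiplying by $r^m$, we conclude that $r^mE\subset D(C)$.
\end{proof}

\begin{cor}
The elements $u\in\GL(\LL)$ such that both $u$ and $u^{-1}$ are operators of homology cylinders form a subgroup of finite index in $\GL(\LL)$.
\end{cor}

\begin{proof}
They form a group because homology cylinders can be composed. By Theorem \ref{thm_cylinder} (1), this group contains the kernel of the map to the finite group $\GL(\LL/r^m\LL)$.
\end{proof}

\begin{rem}
If $r$ is not of the form $p^k$ or $3p^k$, then Theorem \ref{thm_main} and Lemma \ref{lemm_splice} give more. The operator of every homogeneous element of the skein algebra of $\Sigma$, including the zero operator, is the operator of a homology cylinder.
\end{rem}

\end{document}
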